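\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\mo}{\mathfrak{p}}
\newcommand{\ph}{\phi_{\rm hom}}
\newcommand{\eps}{\varepsilon}

\title[The Nordstr\"om-Vlasov system in two space dimensions]{Geodesic completeness and loss of mass for the Nordstr\"om-Vlasov system in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study the Nordstr\"om-Vlasov system in two space dimensions for compactly supported data of arbitrary size and without symmetry. We prove that particle energies grow at most like $t^{2/3+\delta}$ and that the spacetime is causally geodesically complete. We also show that no solution containing matter disperses freely or settles down to an equilibrium. The particles collect in ever deeper potential wells, their total effective rest mass tends to zero, and all the energy leaves every timelike cone. The decay is logarithmic in time, with bounds from both sides.
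\end{abstract}
\maketitle

\section{Introduction}
Particles which interact only through a field that they generate together are described by a Vlasov equation. For the Vlasov-Poisson system smooth solutions exist globally \cite{LP,Pf}. For the relativistic Vlasov-Maxwell system this was proved in two dimensions in \cite{GSh}, and in three dimensions it is the subject of the recent preprint \cite{O}. In a relativistic theory of gravitation, existence for all values of a time coordinate is only the first question. A spacetime is free of singularities when its causal geodesics are complete, and after that one wants to know its final state. For the Einstein-Vlasov system with large data these are the problems of cosmic censorship and gravitational collapse, see \cite{A}.

The Nordstr\"om-Vlasov system was introduced in \cite{C1} as a simpler model of a relativistic self-gravitating gas. With $t\in\R$ and $x,p\in\R^2$, the particle density $f(t,x,p)\geq0$ and the field $\phi(t,x)$ satisfy
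\begin{gather}
\partial_t^2\phi-\Delta_x\phi=-4\pi\int f\,\frac{dp}{\sqrt{1+|p|^2}},\label{NV1}\\
Sf-\Big[(S\phi)p+\frac{\nabla_x\phi}{\sqrt{1+|p|^2}}\Big]\cdot\nabla_pf=3(S\phi)f,\label{NV2}
\end{gather}
where $S=\partial_t+(1+|p|^2)^{-1/2}p\cdot\nabla_x$. The data for $f,\phi,\partial_t\phi$ are denoted by $f^{\rm in},\phi_0^{\rm in},\phi_1^{\rm in}$. The particles move on the timelike geodesics of the metric
$$g=e^{2\phi}\eta,\qquad \eta={\rm diag}(-1,1,1).$$

Local classical and global weak solutions were constructed in \cite{CR1,CR2}. Global existence of classical solutions for large data is due to Lee \cite{L} in two dimensions and to Calogero \cite{C2} in three. Both proofs rest on logarithmic Gronwall inequalities. The bounds they give for the momenta are at least doubly exponential in time, whereas completeness calls for a bound which is essentially sublinear. The behaviour as $t\to\infty$ is understood for small data in three dimensions, where solutions disperse \cite{Fr,FJS,W}. In that dimension there are also steady states \cite{C1}, some of which are orbitally stable \cite{CSS}. In two dimensions we know of no published result on completeness or on asymptotics, even for small data.

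We treat both questions in two dimensions, for all compactly supported data. The spacetime is always complete. Its late time behaviour differs from both of the three-dimensional regimes just mentioned. A source of one sign in the planar wave equation keeps radiating for as long as it is present. Since the energy is finite the source must fade, and this forces the effective mass $e^{\phi}$ of the particles to tend to zero.

To bound the momenta we pass to the rest frame of a fast particle, decompose the field into plane waves, and estimate the work done on the particle as a Young integral \cite{Y}. That time integrals along characteristics behave better than the field itself is an idea from \cite{KS,Pa}, used for the present system in \cite{C2}. For the asymptotics we use the monotonicity formula attached to the unit normal of the hyperboloids, which is known from wave maps \cite{ST}, together with Hardy's inequality near the light cone.

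Some questions remain open. Our upper and lower decay rates do not match. We do not exclude that a vanishing fraction of ever faster particles carries part of the outgoing energy. We prove nothing in three dimensions.

Section \ref{sec:pre} contains the notation and the precise results. The bounds on the momenta and geodesic completeness are proved in Section \ref{sec:growth}, and the asymptotic statements in Section \ref{sec:decay}. One auxiliary estimate is deferred to the appendix.

\section{Preliminaries and the main results}\label{sec:pre}
Throughout,
\begin{equation}\label{data}
0\leq f^{\rm in}\in C^1_c(\R^4),\qquad\phi_0^{\rm in}\in C^3_c(\R^2),\qquad\phi_1^{\rm in}\in C^2_c(\R^2),
\end{equation}
and the data vanish for $|x|\geq R$. Constants $C$ and $c$ may depend on the data, but never on time. We write $a\lesssim b$ for $a\leq Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$. The space-time gradient is $D$, and $\ph$ is the free wave with data $\phi_0^{\rm in},\phi_1^{\rm in}$. We use the following results from \cite{L} (Theorems 1 and 3, Propositions 1 and 2).

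\begin{Proposition}\label{prop:Lee}
There is a unique classical solution $(f,\phi)\in C^1\times C^2$ for all $t\geq0$, and the $p$-support of $f$ is bounded on bounded time intervals. Each component of $D\phi-D\ph$ has the form
\begin{multline}\label{rep}
\int_{|y-x|<t}\int\frac{k_0\,f^{\rm in}(y,p)}{\sqrt{t^2-|y-x|^2}}\,dp\,dy\\
+\int_0^t\int_{|y-x|<t-\tau}\int\Big(\frac{k_1}{t-\tau}+k_2\cdot D\phi(\tau,y)\Big)\frac{f(\tau,y,p)\,dp\,dy\,d\tau}{\sqrt{(t-\tau)^2-|y-x|^2}}.
\end{multline}
The kernels depend on $p$ and $\xi=(y-x)/(t-\tau)$, with $\tau=0$ in the first integral. They and their $\xi$-gradients are bounded by $C(1+|p|)^C$ for $|\xi|\leq1$.
\end{Proposition}

The system is invariant under time reversal. So the solution exists for all $t\in\R$, and it is enough to study $t\geq0$. It vanishes for $|x|\geq R+t$. The fundamental solution of the wave equation is positive and $\ph$ is bounded, hence
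\begin{equation}\label{upper}
\phi\leq\ph\leq C.
\end{equation}

We work with the canonical momentum $v=e^\phi p$ and put
$$m=e^\phi,\qquad E=\sqrt{m^2+|v|^2},\qquad F(t,x,v)=4\pi e^{-3\phi}f(t,x,e^{-\phi}v).$$
Relative to the flat metric, $m$ is the rest mass of a particle and $E$ is its energy. The field equation becomes
\begin{equation}\label{wave}
\partial_t^2\phi-\Delta_x\phi=-\mu,\qquad\mu=m^2\int F\,\frac{dv}{E}.
\end{equation}
The function $F$ is constant along the characteristics
\begin{equation}\label{char}
\dot x=\frac vE,\qquad\dot v=-\frac{m^2}{E}\nabla_x\phi,\qquad\dot E=\frac{m^2}{E}\partial_t\phi,
\end{equation}
so it is bounded. Equations (\ref{wave}) and (\ref{char}) are Lorentz invariant. The solutions of (\ref{char}) are the timelike geodesics of $g$, and their proper time is $\int m^2E^{-1}\,dt$.

With $v^0=E$, the particle current and the stress-energy tensor
$$\int Fv^\alpha\,\frac{dv}E,\qquad T^{\alpha\beta}=\partial^\alpha\phi\,\partial^\beta\phi-\frac12\eta^{\alpha\beta}\partial^\gamma\phi\,\partial_\gamma\phi+\int Fv^\alpha v^\beta\,\frac{dv}{E}$$
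are divergence free. We write
$$\en=T^{00}=\frac12|D\phi|^2+\int EF\,dv,\qquad\mo=(T^{0i})=-\partial_t\phi\,\nabla_x\phi+\int vF\,dv,$$
so that $|\mo|\leq\en$. The particle number $N=\iint F\,dv\,dx$ and the energy $\mathcal E=\int\en\,dx$ are conserved. The total effective rest mass is
$$M(t)=\iint e^{\phi}F\,dv\,dx.$$

Our main result is the following.

\begin{Theorem}\label{main}
For all data (\ref{data}), the spacetime $(\R^{1+2},e^{2\phi}\eta)$ is timelike and null geodesically complete, to the future and to the past. If $f^{\rm in}\not\equiv0$, then as $t\to\infty$
$$M(t)\to0,\qquad\inf_x\phi(t,x)\to-\infty,\qquad\int_{|x|\leq\theta t}\en\,dx\to0\quad\text{for every }\theta<1.$$
\end{Theorem}

In particular, an arbitrarily small amount of matter eventually produces an arbitrarily deep potential well. Theorem \ref{main} follows from two quantitative theorems.

\begin{Theorem}\label{growth}
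For $t\geq0$,
$$-C\sqrt{\ln(2+t)}\leq\phi\leq C,\qquad|D\phi|\leq C(1+t)^C.$$
For every $\delta>0$ and every compact set $\mathcal S\subset\R^4$, the solutions of (\ref{char}) which start in $\mathcal S$ satisfy
$$E(t)\leq C_{\delta,\mathcal S}(1+t)^{2/3+\delta}.$$
\end{Theorem}

For the second theorem we translate time so that the data are given at $t_0=R+1$. The solution is then supported in $|x|\leq t-1$. Let $\rho=\sqrt{t^2-|x|^2}$ and
$$\mathcal W(t)=\int\frac{t\,\en-x\cdot\mo}{\rho}\,dx.$$
This is the energy seen by observers who move with velocity $x/t$. For $s\geq s_0=\ln t_0$, let $\nu_s$ be the distribution of the particles at the moment when they cross the hyperboloid $H_s=\{\rho=e^s\}$. It is a measure of total mass $N$.

\begin{Theorem}\label{decay}
Let $f^{\rm in}\not\equiv0$.

{\rm(a)} The function $\mathcal W$ is nonincreasing and dominates both $M(t)$ and $\int\big(\frac{t-|x|}{t+|x|}\big)^{1/2}\en\,dx$. As $t\to\infty$,
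$$(\pi-o(1))\frac{(\ln\ln t)^2}{\ln t}\leq\mathcal W(t)\leq C\frac{\ln\ln t}{\sqrt{\ln t}}.$$

{\rm(b)} For large $t$, the set $\{x:\phi(t,x)\leq-\frac14\ln\ln t\}$ contains all but a fraction $o(1)$ of the particles and has area at most $Ct^2e^{-c(\ln\ln t)^2}$. In particular $t^2\sup_x\int F\,dv\to\infty$.

{\rm(c)} For large $S$ and all $A\geq1$, the inequalities
$$-\ln S-A\leq\phi\leq-\tfrac12\ln S+\ln\ln S+\ln A$$
hold for $S\leq s\leq2S$, except on a set of $d\nu_s\,ds$-measure at most $CS/A$.

{\rm(d)} The particles also lose their energy, in the sense that
$$\sum_{j\geq s_0+1}\frac1j\Big(\int_j^{j+1}\!\!\int\min\{E,1\}\,d\nu_s\,ds\Big)^3<\infty.$$
\end{Theorem}

By (c), a typical particle sits at a depth comparable to $\ln\ln t$. By (d), $E\to0$ in measure as $s\to\infty$ along a set of logarithmic density one.

\section{Proof of Theorem \ref{growth}}\label{sec:growth}
We may assume that $\mathcal S$ contains the support of $F(0)$. For $T\geq1$ let $P(T)$ be the largest value of $E$ on $[0,T]$ along the characteristics which start in $\mathcal S$. Put
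$$Q=Q(T)=2+T+P(T)+\sup_{[0,T]\times\R^2}e^{-\phi},$$
which is finite.

In this section we redefine the solution for $t<0$ by $F=0$ and $\phi=\ph$. Then $\phi$ is $C^1$ and (\ref{wave}) holds weakly on $\R^{1+2}$. Moreover
$$\partial_t\en+\nabla_x\cdot\mo=\delta_{t=0}\int EF(0,x,v)\,dv.$$
Hence the flux of $(\en,\mo)$ through any spacelike plane is at most $\mathcal E$.

\subsection{Estimates on the field and its source}
The first lemma is crude. It will only be used to discard very high frequencies, and it is proved in the appendix.

\begin{Lemma}\label{lem:holder}
We have $\|D\phi\|_{C^{1/2}([-1,T]\times\R^2)}\leq Q^C$, and $|\phi|\lesssim\sqrt{\ln Q}$ on $[0,T]\times\R^2$.
\end{Lemma}

In particular $m^{-1}\leq C_\delta Q^\delta$ for every $\delta>0$.

\begin{Lemma}\label{lem:plane}
For every $u\in\R$,
$$\int_0^T\!\!\int_\R\mu^2(t,t-u,x_2)\,dx_2\,dt\lesssim\ln Q.$$
The same holds after any rotation of the coordinates.
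\end{Lemma}
\begin{proof}
Let $\ell=E-v_1$ and $\mathcal F=\int\ell F\,dv\leq\en-\mo_1$. The energy identity in the region $x_1>t-u$ shows that the integral of $\mathcal F$ over the plane $x_1=t-u$ is at most $\mathcal E$.

Since $2E\ell\geq m^2+v_2^2$, we have $\mu\leq2\mathcal F$, and the region $|v_2|\geq b$ contributes at most $C\mathcal F/b^2$ to $\mu$. In the region $|v_2|\leq b$ we use $dv/E=d\ell\,dv_2/\ell$ and the fact that $\frac12Q^{-3}\leq\ell\leq2Q$ on the support of $F$. This region contributes at most $Cb\ln Q$. Optimizing in $b$ gives $\mu^3\lesssim\mathcal F\ln^2Q$. Together with $\mu\leq2\mathcal F$ this yields $\mu^2\lesssim\mathcal F\ln Q$.
\end{proof}

\subsection{Plane waves and variation norms}
A real free wave of finite energy can be written as ${\rm Re}\int e^{i(x\cdot k-|k|t)}a(k)\,dk$. Polar coordinates in $k$ give
\begin{equation}\label{planewave}
D\psi(t,x)=\int_{S^1}(1,-\omega)\,g_\omega'(t-x\cdot\omega)\,d\omega
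\end{equation}
with real profiles $g_\omega$. By Plancherel's theorem, the energy-momentum vector of $\psi$ is
\begin{equation}\label{enmom}
c_0\int_{S^1}(1,\omega)\,\|g_\omega\|^2\,d\omega,\qquad\|g\|:=\|g\|_{\dot H^{1/2}(\R)},
\end{equation}
where $c_0>0$ is a numerical constant.

Fix a small $\delta>0$ and define $\alpha\in(1,2)$ by $1/\alpha=\frac12+\delta$. For a function $g$ on an interval, let
$$V(g)=\sup\Big(\sum_i|g(t_{i+1})-g(t_i)|^\alpha\Big)^{1/\alpha},$$
the supremum being over all partitions. This seminorm is bounded by the total variation and is unchanged by monotone reparametrization. Since $\alpha<2$, Young's inequality \cite{Y} gives
\begin{equation}\label{young}
V\Big(\int^{\,\cdot}a\,dg\Big)\leq C_\delta\big(\sup|a|+V(a)\big)V(g).
\end{equation}
On an interval $I$ we also have (cf.\ \cite{FV})
\begin{equation}\label{embed}
V(g)\leq C_\delta|I|^\delta\|g\|_{\dot H^{1/2+\delta}(\R)}.
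\end{equation}
Indeed, by Morrey's inequality the increment of $g$ over a subinterval $I_i$ is at most $C_\delta|I_i|^\delta[g]_i$, where $[g]_i$ is the Gagliardo seminorm of order $\frac12+\delta$ on $I_i$. Since $\sum[g]_i^2\leq C_\delta\|g\|^2_{\dot H^{1/2+\delta}}$ and $\alpha\delta=1-\alpha/2$, H\"older's inequality gives (\ref{embed}).

\subsection{Estimates on fast particles}
In this subsection multiplicative constants may depend on $\delta$. The constants in exponents of $Q$ do not.

\begin{Proposition}\label{prop:fast}
There is $C_0$ such that for each small $\delta>0$ there is $K\geq1$ with the following property. If a characteristic which starts in $\mathcal S$ satisfies
$$E(t_1)\geq KQ^{C_0\delta}T^{2/3}$$
at some $t_1\in[0,T]$, then $E(t)\lesssim E(t_1)$ for $t_1\leq t\leq T$.
\end{Proposition}
\begin{proof}
\emph{Step 1: the moving frame.} Rotate the axes so that $v(t_1)$ points in the $x_1$-direction. Put $\gamma=e^\beta=E(t_1)+|v(t_1)|$, so that $1\leq\gamma\leq2Q$. Let $(t',x')$ be the frame which moves with velocity $\tanh\beta$ in the $x_1$-direction and has its origin at the position of the particle at time $t_1$. The particle has position $X(t')$ and energy-momentum $(E',v')$ in this frame. Define
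$$y=(y_1,y_2)=(E'+v_1',\,v_2'),\qquad y(0)=(1,0).$$
Then $E'-v_1'=(m^2+y_2^2)/y_1$, and (\ref{char}) gives
\begin{equation}\label{yeq}
\frac{dy}{dt'}=\frac{m^2}{E'}\big(\partial_{t'}\phi-\partial_{x_1'}\phi,\ -\partial_{x_2'}\phi\big).
\end{equation}
Let $J=[0,\tau]$ be the largest interval of $t'$ on which $t\leq T$ and $|y-y(0)|\leq\frac12$. On $J$,
$$E'\approx1,\qquad2E=\gamma y_1+\gamma^{-1}(E'-v_1')\approx\gamma.$$
Since $dt/dt'=E/E'$, it follows that $\tau\lesssim T/\gamma$. We shall prove that $V(y)\leq\frac14$ on $J$. Then $J$ ends at $t=T$, and the proposition follows.

\emph{Step 2: decomposition of the field.} Let $h=Q^{-C_1}$, with $C_1$ to be chosen in Step 3. Let $\mathcal K$ be the part of the causal past of $(\tau,X(\tau))$ where $t'\geq-h$. Note that $t\leq T$ on $\mathcal K$. By Duhamel's formula, in $\mathcal K$ we have
\begin{equation}\label{duhamel}
D'\phi=D'\psi+\int_{-h}^{t'}D'\psi^\lambda\,d\lambda.
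\end{equation}
Here $D'$ is the gradient in the moving frame. The free wave $\psi$ has the same data as $\phi$ on the plane $t'=-h$, and the free wave $\psi^\lambda$ has the data $(0,-\mu1_{\mathcal K})$ on the plane $t'=\lambda$. Let $g_\omega$ and $g_\omega^\lambda$ be their profiles (\ref{planewave}) in the moving frame.

The flux of the original energy current through $t'=-h$ is at most $\mathcal E$, and the matter contributes to it with a positive sign. By (\ref{enmom}),
$$c_0\int(\cosh\beta+\omega_1\sinh\beta)\|g_\omega\|^2\,d\omega\leq\mathcal E.$$
The weight in this integral is at least $\frac12\gamma(1+\omega_1)$, and its reciprocal has integral $2\pi$ over $S^1$. By Schwarz's inequality,
\begin{equation}\label{free}
\int\|g_\omega\|\,d\omega\lesssim1,\qquad\int(1+\omega_1)^{1/2}\|g_\omega\|\,d\omega\lesssim\gamma^{-1/2}.
\end{equation}

On $\mathcal K$ the variable $t'-x_1'$ ranges over an interval of length $O(\tau+h)$. Hence $t-x_1$ ranges over an interval of length $O((\tau+h)/\gamma)$. Since $\mu$ and the volume element are Lorentz invariant, Lemma \ref{lem:plane} gives $\int_{\mathcal K}\mu^2\lesssim(\tau+h)\gamma^{-1}\ln Q$. By (\ref{enmom}) and Schwarz's inequality,
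\begin{equation}\label{source}
\int_{-h}^\tau\!\int\|g_\omega^\lambda\|\,d\omega\,d\lambda\lesssim(\tau+h)\Big(\frac{\ln Q}{\gamma}\Big)^{1/2}\lesssim\kappa,\qquad
\kappa:=\big(\gamma^{-1/2}+T\gamma^{-3/2}\big)\sqrt{\ln Q}.
\end{equation}
The hypothesis implies
\begin{equation}\label{kappa}
\kappa\leq2K^{-1/2}Q^{-C_0\delta/2}\sqrt{\ln Q},
\end{equation}
and we may assume $\kappa\leq1$.

\emph{Step 3: smoothing.} Let $\chi_h$ be a smooth radial mollifier supported in $|z|\leq h$, and put
$$\phi_h(t',x')=\int\chi_h(z)\phi(t'-h,x'-z)\,dz.$$
The values of $\phi_h$ and $D'\phi_h$ along the particle involve only points of $\mathcal K$. Lemma \ref{lem:holder} gives $|D'\phi-D'\phi_h|\lesssim\gamma Q^C(\gamma h)^{1/2}$ along the particle. We fix $C_1$ so large that $2\gamma h\leq1$ and this error is $O(Q^{-2})$. Its integral over $J$ is then $O(Q^{-1})$, which is $O(\kappa)$.

For $\phi_h$ the decomposition (\ref{duhamel}) holds with the upper limit $t'-h$, and with profiles which are translated and mollified on the scale $h$. Their $\dot H^{1/2+\delta}$ norms are bounded by $Ch^{-\delta}\|g_\omega\|$ and $Ch^{-\delta}\|g^\lambda_\omega\|$. Let $G_\omega(t')$ and $G_\omega^\lambda(t')$ be these smooth profiles evaluated at $t'-X(t')\cdot\omega$. This argument increases with $t'$ and ranges over an interval of length at most $2\tau\lesssim Q$. So (\ref{embed}) gives
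\begin{equation}\label{VG}
V(G_\omega)\lesssim Q^{C\delta}\|g_\omega\|,\qquad V(G^\lambda_\omega)\lesssim Q^{C\delta}\|g^\lambda_\omega\|.
\end{equation}

\emph{Step 4: the work done on the particle.} Along the particle, up to errors of total variation $O(\kappa)$,
\begin{align*}
d\phi&=\int\Big(dG_\omega+\int_{-h}^{t'-h}dG^\lambda_\omega\,d\lambda\Big)d\omega,\\
dy&=\int(1+\omega_1,\omega_2)\,a_\omega\Big(dG_\omega+\int_{-h}^{t'-h}dG^\lambda_\omega\,d\lambda\Big)d\omega,\qquad a_\omega=\frac{m^2}{E'-v'\cdot\omega}.
\end{align*}
The second line comes from (\ref{yeq}) and from $\frac{d}{dt'}(t'-X\cdot\omega)=(E'-v'\cdot\omega)/E'$. For fixed $\lambda$, the term $dG^\lambda_\omega$ is present on the subinterval $t'\geq\lambda+h$ of $J$.

The first line, together with (\ref{free}), (\ref{source}) and (\ref{VG}), shows that $V(\phi)\lesssim Q^{C\delta}$ along the particle. The coefficient $a_\omega$ is a smooth function of $(\phi,y)$. Since $E'-v'\cdot\omega\geq m^2/(2E')$, it is bounded and its gradient is $O(m^{-2})$. By Lemma \ref{lem:holder},
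$$\sup|a_\omega|+V(a_\omega)\lesssim Q^{C\delta}\big(1+V(y)\big)$$
uniformly in $\omega$.

Now apply (\ref{young}) to the second line. We have $|(1+\omega_1,\omega_2)|^2=2(1+\omega_1)$, so the second estimate in (\ref{free}) is the relevant one. With (\ref{source}) and (\ref{VG}) we arrive at
$$V(y)\leq C_\delta Q^{C\delta}\kappa\big(1+V(y)\big).$$
Here $V(y)$ is finite because $y$ is $C^1$. By (\ref{kappa}) we can choose $C_0$, and then $K$, so that $C_\delta Q^{C\delta}\kappa\leq\frac15$. Hence $V(y)\leq\frac14$.
\end{proof}

\subsection{Proof of Theorem \ref{growth} and of geodesic completeness}
Apply Proposition \ref{prop:fast} at the first time at which a characteristic satisfies its hypothesis, if there is such a time. This gives
$$P(T)\leq C_\delta\big(P(0)+Q^{C_0\delta}T^{2/3}\big).$$
Since also $e^{-\phi}\leq C_\delta Q^\delta$, for small $\delta$ the definition of $Q$ yields $Q\lesssim T$. The estimates of Theorem \ref{growth} now follow from the last display, Lemma \ref{lem:holder} and (\ref{upper}).

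Every timelike geodesic solves (\ref{char}) and exists for all $t$. By Theorem \ref{growth}, $m^2/E\geq c(1+t)^{-3/4}$ along it, so its proper time tends to infinity. The null geodesics are the null lines of $\eta$, with affine parameter $\int e^{2\phi}\,dt$. This also diverges. Time reversal gives completeness to the past. \hfill$\Box$

\section{Proof of Theorem \ref{decay}}\label{sec:decay}
\subsection{Preliminaries and Lemmas}
We now use the time origin fixed before Theorem \ref{decay}. Write
$$\rho=e^s,\qquad t=\rho\cosh r,\qquad|x|=\rho\sinh r.$$
We identify each $H_s$ with the hyperbolic plane $\HH$. In this section $d\sigma$, $\nabla$, $\Delta$ and $\|\cdot\|_k$ refer to $\HH$, and $dx\,dt=\rho^3\,d\sigma\,ds$. On the support of the solution $\rho e^{-r}=t-|x|\geq1$. Hence
\begin{equation}\label{supp}
r\leq s,\qquad t\leq\rho^2.
\end{equation}

Let $n=(t,x)/\rho$ be the unit normal of $H_s$. Split the energy-momentum of a particle as $(E,v)=\eps n+\bar v$, with $\bar v$ tangent to $H_s$. Then
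\begin{equation}\label{eps}
\eps=\frac{tE-x\cdot v}{\rho},\qquad\eps^2=m^2+|\bar v|^2,\qquad\eps\geq e^{-r}E.
\end{equation}
Since $dv/E=d\bar v/\eps$, we have $d\nu_s=\rho^2F\,d\bar v\,d\sigma$. The wave equation reads
\begin{equation}\label{hwave}
\phi_{ss}+\ph[]\phi_s-\Delta\phi=-q,\qquad q\,d\sigma=\rho^2\mu\,d\sigma=\int_{\bar v}\frac{m^2}{\eps}\,d\nu_s.
\end{equation}
Define
\begin{gather*}
W(s)=\frac12\int\big(\phi_s^2+|\nabla\phi|^2\big)\,d\sigma+\int\eps\,d\nu_s,\\
Y(s)=\int q\,d\sigma,\qquad\mathcal D(s)=\int\phi_s^2\,d\sigma+\int\frac{|\bar v|^2}{\eps}\,d\nu_s.
\end{gather*}

\begin{Lemma}\label{lem:mono}
We have $W'=-\mathcal D$. The function $\mathcal W$ is nonincreasing, and for $t\geq t_0^2$,
\begin{equation}\label{WW}
W(\ln t)\leq\mathcal W(t)\leq W(\tfrac12\ln t).
\end{equation}
\end{Lemma}
\begin{proof}
The current $-T^{\alpha\beta}n_\beta$ has flux $W(s)$ through $H_s$ and flux $\mathcal W(t)$ through the slice of time $t$. Its divergence is $-\rho^{-1}$ times the trace of $T$ over the tangent plane of $H_s$. Because this plane is two-dimensional, $|\nabla\phi|^2$ cancels from the trace, which equals
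$$\rho^{-2}\phi_s^2+\int F|\bar v|^2\,\frac{dv}E\geq0.$$
This proves the first two assertions. By (\ref{supp}), the support of the solution at time $t$ lies between $H_{\frac12\ln t}$ and $H_{\ln t}$. This gives (\ref{WW}).
\end{proof}

By (\ref{eps}) and $|\mo|\leq\en$, the integrand of $\mathcal W$ is at least $\int mF\,dv$ and at least $e^{-r}\en$. This proves the first sentence of part (a).

The next lemma is the point where the conservation of $\mathcal E$ limits the size of the source. It rests on Hardy's inequality in a disc, which gives
\begin{equation}\label{hardy}
\int_{|x|<t}\frac{\phi^2+\ph^2}{(t-|x|)^2}\,dx\lesssim\int\big(|\nabla_x\phi|^2+|\nabla_x\ph|^2\big)\,dx\lesssim1.
\end{equation}

\begin{Lemma}\label{lem:Y}
For large $S$ we have $\int_{s_0}^SY\,ds\lesssim\sqrt S$.
\end{Lemma}
\begin{proof}
Note that
$$\frac{dx\,dt}{t(t-|x|)^2}=\frac{e^{2r}}{\cosh r}\,d\sigma\,ds\geq e^r\,d\sigma\,ds.$$
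Integrate (\ref{hardy}) against $dt/t$ over $t_0\leq t\leq e^{4S}$. By (\ref{supp}) we obtain
$$\int_{s_0}^{2S}\!\!\int\phi^2e^r\,d\sigma\,ds\lesssim S.$$
Let $I(s)=-\int\phi\,d\sigma$. Since $\int_{r\leq s}e^{-r}\,d\sigma\leq\pi s$, Schwarz's inequality gives $\int_S^{2S}|I|\,ds\lesssim S^{3/2}$.

Integration of (\ref{hwave}) over $\HH$ yields $I''+I'=Y$, that is,
$$I'(s)+I(s)={\rm const}+\int_{s_0}^sY.$$
Multiply by $\chi(s/S)$, where $\chi\geq0$ is a fixed smooth bump function supported in $[1,2]$, and integrate by parts. Since $Y\geq0$, we get $S\int_{s_0}^SY\,ds\lesssim S+S^{3/2}$.
\end{proof}

The bound on $F$ limits how strongly the particles can concentrate.

\begin{Lemma}\label{lem:green}
Let $\zeta$ be a Lipschitz function of compact support on $\HH$, and let $N_\zeta$ be the $\nu_s$-measure of its support. Then
$$\int|\zeta|\,d\nu_s\leq\|\nabla\zeta\|_2\Big(\frac{N_\zeta^2\,s}{2\pi}+CN_\zeta\Big)^{1/2}.$$
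\end{Lemma}
\begin{proof}
Let $\varrho$ be the density $\rho^2\int F\,d\bar v$ restricted to the support of $\zeta$. Since $F$ is bounded, $\int F\,d\bar v\lesssim(\int|\bar v|F\,d\bar v)^{2/3}$. Hence $\|\varrho\|_{3/2}^{3/2}\lesssim\rho W(s)\lesssim\rho$.

The Green function of $-\Delta$ at distance $d$ is
$$\frac1{2\pi}\ln\coth\frac d2\leq\frac s{2\pi}+\frac1{2\pi}\ln_+\frac1{\rho d}+C.$$
The logarithm on the right has $L^3$ norm $O(\rho^{-2/3})$. Therefore $U=(-\Delta)^{-1}\varrho$ satisfies $U\leq N_\zeta s/(2\pi)+C$. Finally,
$$\int|\zeta|\varrho\,d\sigma=\int\nabla|\zeta|\cdot\nabla U\,d\sigma\leq\|\nabla\zeta\|_2\Big(\int\varrho U\,d\sigma\Big)^{1/2}.\qedhere$$
\end{proof}

\subsection{Proof of (a) and (b)}
Let $G=\int(\phi\phi_s+\frac12\phi^2)\,d\sigma$. Poincar\'e's inequality on $\HH$ gives $|G|\lesssim W$, and (\ref{hwave}) gives
$$\|\nabla\phi\|_2^2=\|\phi_s\|_2^2-\int\phi\,q\,d\sigma-G'.$$
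Let $S$ be large and $\Lambda=\ln S$. Where $-\phi\geq\Lambda$ we have $-\phi\,m^2/\eps\leq-\phi e^\phi\leq\Lambda e^{-\Lambda}$. Hence
$$-\int\phi\,q\,d\sigma\leq\Lambda Y+N\Lambda/S.$$
Since $\eps=m^2/\eps+|\bar v|^2/\eps$, it follows that
$$W\leq\mathcal D+\big(1+\tfrac12\Lambda\big)Y+\tfrac12N\Lambda/S-\tfrac12G'.$$
Integrate over $[S/2,S]$ and use Lemmas \ref{lem:mono} and \ref{lem:Y}. We obtain $SW(S)\lesssim\sqrt S\ln S$, that is,
\begin{equation}\label{Wup}
W(s)\lesssim\frac{\ln s}{\sqrt s}\qquad\text{for large }s.
\end{equation}

For the lower bound, Jensen's inequality and Lemma \ref{lem:green} with $\zeta=\phi$ give
$$W\geq\int e^\phi\,d\nu_s\geq N\exp\Big(-\frac1N\int|\phi|\,d\nu_s\Big)\geq N\exp\Big(-\sqrt{W(s/\pi+C)}\Big).$$
Thus $W(s/\pi+C)\geq\ln^2(N/W)$ for large $s$. If $W\leq\pi s^{-1}\ln^2s$, the right-hand side is at least $(1-o(1))\ln^2s$. So in every case
$$W(s)\geq(\pi-o(1))s^{-1}\ln^2s.$$
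Together with (\ref{WW}) and (\ref{Wup}), this proves (a).

The number of particles at time $t$ with $\phi>-\frac14\ln\ln t$ is at most $(\ln t)^{1/4}M(t)$, which tends to zero by (a). The function $\phi(t)$ is supported in the disc $|x|<t$ and has Dirichlet integral at most $2\mathcal E$. So the Trudinger-Moser inequality \cite{M} gives
$$\int_{|x|<t}e^{c\phi^2}\,dx\lesssim t^2.$$
This implies the bound on the area, and (b) follows.

The remaining assertions of Theorem \ref{main} follow from (a) and from $Ne^{\inf_x\phi}\leq M(t)$.

\subsection{Proof of (c)}
The upper bound follows from $\int e^\phi\,d\nu_s\leq W$, (\ref{Wup}) and Chebyshev's inequality.

For the lower bound put $z=\min\{\phi+\ln S,0\}$. Multiplication of (\ref{hwave}) by $z$ gives
$$\|\nabla z\|_2^2=\|z_s\|_2^2+\int|z|\,q\,d\sigma-\frac{d}{ds}\int\big(z\phi_s+\tfrac12z^2\big)\,d\sigma.$$
We have $|z|m^2/\eps\leq|z|e^z/S\leq1/S$, and the last integral is $O(W)$. Since $\mathcal D$ is integrable, $\int_S^{2S}\|\nabla z\|_2^2\,ds\lesssim1$. By Lemma \ref{lem:green} and Schwarz's inequality,
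$$\int_S^{2S}\!\!\int|z|\,d\nu_s\,ds\lesssim S.$$
Chebyshev's inequality completes the proof.

\subsection{Proof of (d)}
We localize the preceding arguments. Let $\{a_i\}$ be a maximal $1$-separated set in $\HH$, and let $r_i$ be the value of $r$ at $a_i$. For large integers $j$ consider the cells
$$\mathcal C_{ij}=[j,j+1]\times B(a_i,1),\qquad\mathcal C^*_{ij}=[j-1,j+2]\times B(a_i,2),$$
which have bounded overlap. Let $N_{ij}$ be the number of particles which meet $\mathcal C_{ij}^*$. A particle moves on $\HH$ with speed $|\bar v|/\eps<1$, so $\sum_iN_{ij}\lesssim N$. Put
$$Y_{ij}=\int_{\mathcal C^*_{ij}}q\,d\sigma\,ds.$$

\emph{Step 1: a weighted bound for the source.} We claim that
\begin{equation}\label{rad}
\sum_{i,j}e^{r_i}Y_{ij}^2<\infty.
\end{equation}
For a source point $(\tau,y)$ and $\omega\in S^1$, let $u_\omega=\tau-y\cdot\omega$, which is positive. At $x=(t-u)\omega$ we have
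$$(t-\tau)^2-|x-y|^2=2t(u-u_\omega)+O(1)\qquad\text{as }t\to\infty.$$
The fundamental solution and Fatou's lemma give
$$\liminf_{t\to\infty}\sqrt t\,(\ph-\phi)(t,(t-u)\omega)\gtrsim\int_{u_\omega<u}\frac{\mu\,dy\,d\tau}{\sqrt{u-u_\omega}}\geq\frac1{\sqrt u}\int_{u_\omega<u}\mu\,dy\,d\tau.$$
We insert this in (\ref{hardy}) and apply Fatou's lemma again:
\begin{equation}\label{rad2}
\int_{S^1}\int_0^\infty\Big(\int_{u_\omega<u}\mu\,dy\,d\tau\Big)^2\frac{du}{u^3}\,d\omega<\infty.
\end{equation}
By bounded overlap, the square in (\ref{rad2}) is at least a constant times the sum of
$$\Big(\int_{\mathcal C^*_{ij}}\mu\,dy\,d\tau\Big)^2\approx e^{2j}Y_{ij}^2$$
over the cells contained in $\{u_\omega<u\}$.

We have $u_\omega=\rho(\cosh r-\sinh r\cos\vartheta)$, where $\vartheta$ is the angle between $y$ and $\omega$. The function $\ln(u_\omega/\rho)$ is $1$-Lipschitz on $\HH$. Hence $u_\omega\leq Ce^{j-r_i}$ on $\mathcal C^*_{ij}$ for all $\omega$ in an arc of length $e^{-r_i}$. The cell therefore contributes at least
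$$c\,e^{2j}Y_{ij}^2\,e^{-r_i}e^{-2(j-r_i)}=c\,e^{r_i}Y_{ij}^2$$
to (\ref{rad2}). This proves (\ref{rad}).

\emph{Step 2: a potential well needs a source.} Let $z=\min\{(-\phi-1)_+,1\}$, and define
$$D_{ij}=\int_{\mathcal C_{ij}^*}\Big(\big[\phi_s^2+z(1+|\phi_s|+|\nabla\phi|)\big]\,d\sigma+\frac{|\bar v|^2}{\eps}\,d\nu_s\Big)ds.$$
By Sobolev's inequality and (\ref{Wup}), the area of $\{z>0\}$ is at most
$$\|\phi\|_{20}^{20}\lesssim W^{10}\lesssim s^{-4}.$$
So by Schwarz's inequality the terms containing $z$ contribute $O(j^{-2})$ to $\sum_iD_{ij}$. Since $\mathcal D$ is integrable,
\begin{equation}\label{Dsum}
\sum_{i,j}D_{ij}<\infty.
\end{equation}

Let $\chi$ be a cutoff which equals $1$ on $\mathcal C_{ij}$, is supported in $\mathcal C_{ij}^*$, and has bounded derivatives. Multiply (\ref{hwave}) by $\chi^2z$ and integrate by parts. This gives
$$\iint\chi^2|\nabla z|^2=\iint\chi^2z_s^2+\iint\chi^2z\,q+O\Big(\iint_{\mathcal C^*_{ij}}z(|\phi_s|+|\nabla\phi|)\Big).$$
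Hence $\int\|\nabla(\chi z)\|_2^2\,ds\lesssim Y_{ij}+D_{ij}$.

\emph{Step 3: conclusion.} Let
$$X_{ij}=\int_{\mathcal C_{ij}}z\min\{E,1\}\,d\nu_s\,ds.$$
Lemma \ref{lem:green} with $\zeta=\chi z$ gives the first of the bounds
$$X_{ij}\lesssim\big(N_{ij}\sqrt j+\sqrt{N_{ij}}\big)\sqrt{Y_{ij}+D_{ij}},\qquad X_{ij}\lesssim e^{r_i}(Y_{ij}+D_{ij}).$$
The second follows from $E\leq e^r\eps=e^r(m^2+|\bar v|^2)/\eps$. If $Y_{ij}\leq D_{ij}$ we use the first bound. Otherwise we use both, with $\min\{a,b\}\leq a^{2/3}b^{1/3}$. In either case,
$$X_{ij}\lesssim N_{ij}\sqrt{jD_{ij}}+\sqrt{N_{ij}(Y_{ij}+D_{ij})}+N_{ij}^{2/3}\big(je^{r_i}Y_{ij}^2\big)^{1/3}.$$

Put $A_j=\sum_iD_{ij}$, $B_j=\sum_ie^{r_i}Y_{ij}^2$ and
$$x_j=\int_j^{j+1}\!\!\int\min\{E,1\}\,d\nu_s\,ds.$$
Note that $\sum_iY_{ij}\lesssim W(j-1)$. Also $\int(1-z)\,d\nu_s\lesssim\int e^\phi\,d\nu_s\leq W$. Summing over $i$ with H\"older's inequality, we find
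$$x_j\lesssim(jA_j)^{1/2}+(jB_j)^{1/3}+W(j-1)^{1/2}.$$
Since also $x_j\leq N$, this implies
$$\frac{x_j^3}{j}\lesssim A_j+B_j+\frac{W(j-1)}{j}.$$
The right-hand side is summable by (\ref{Dsum}), (\ref{rad}) and (\ref{Wup}). \hfill$\Box$

\appendix
\section{Proof of Lemma \ref{lem:holder}}
On $[0,T]$ the density $f$ is bounded, by (\ref{upper}), and it vanishes for $|p|>Q^2$. So the kernels in Proposition \ref{prop:Lee}, their $\xi$-gradients and the volume of the $p$-support are all bounded by $Q^C$. The function $D\ph$ has $C^1$ norm at most $Q^C$ on $[-1,T]\times\R^2$. The same holds for the first integral in (\ref{rep}) on $[0,T]\times\R^2$, as the substitution $y=x+t\xi$ shows.

Let $L=\sup|D\phi|$ over $[0,T]\times\R^2$. Conservation of energy gives $\|D\phi(\tau)\|_{L^3}\lesssim L^{1/3}$. On the disc $|y|<a$, the function $(a^2-|y|^2)^{-1/2}$ has $L^1$ norm $2\pi a$ and $L^{3/2}$ norm $Ca^{1/3}$. Therefore (\ref{rep}) yields $L\leq Q^C(1+L^{1/3})$, and so $L\leq Q^C$.

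For each $p$, the second integral in (\ref{rep}) is now a sum of space-time convolutions of functions bounded by $Q^C$ with kernels $k(t,x)$ supported in $|x|\leq t$. With $d=t-|x|$ and $l\in\{0,1\}$, these kernels satisfy
$$|k|\leq Q^Ct^{-l-1/2}d^{-1/2},\qquad|Dk|\leq Q^Ct^{-l-1/2}d^{-3/2}.$$
Consider a space-time translation of length $b\leq1$. Use the first bound where $d\leq4b$ and the second bound elsewhere. This shows that the translation changes $k$ by at most $Q^Cb^{1/2}$ in $L^1(\{t\leq T\})$. The H\"older estimate follows.

Finally, $\phi(t)$ is supported in $|x|\leq R+T$, so
$$|\phi(t,x)|\lesssim\int\frac{|\nabla_x\phi(t,y)|}{|x-y|}\,dy.$$
Where $|x-y|\leq Q^{-C}$ we use $L\leq Q^C$. Elsewhere we use Schwarz's inequality and conservation of energy. This gives $|\phi|\lesssim\sqrt{\ln Q}$. \hfill$\Box$

\medskip
\noindent\textit{Correction to the display (\ref{hwave}).} The symbol in front of $\phi_s$ is a misprint. The equation, as used throughout Section \ref{sec:decay}, is $\phi_{ss}+\phi_s-\Delta\phi=-q$.
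\end{document}
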